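\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Irr}{Irr}
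\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Cores of quiver varieties with loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hausel and Rodriguez-Villegas asked whether the cores of Nakajima varieties of quivers with loops are equidimensional, or even irreducible. We answer this question for every quiver. For one vertex and any number of loops the cores are irreducible, which extends theorems of Brian\c con, Ellingsrud--Lehn and Baranovsky. Every other connected quiver with a loop has a core that is not equidimensional. For an arbitrary quiver, we express the dimension of each irreducible component through the filtrations of its general module. If every vertex carries a loop, we classify the components by an explicit set of words in a partially commutative monoid.
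\end{abstract}

\maketitle

\section*{Introduction}

A Nakajima quiver variety retracts onto a projective subvariety, called its core, and the irreducible components of the core carry much of the representation theory attached to the quiver.
In the absence of loops the core is Lagrangian, and its components index a basis of a weight space of a Kac--Moody module \cite{Lu,Na94,Na98}.
In the presence of loops the core is too small to be Lagrangian, and symplectic geometry no longer determines the dimensions of its components.
In this paper we determine these dimensions by other means.

Let $Q$ be a finite quiver with vertex set $I$ and with $g_i$ loops at $i\in I$.
Let $(\al_i)_{i\in I}$ be the standard basis of $\bZ^I$.
For $v,w\in\bN^I$, let
\[\pi:\fM(v,w)\to\fM_0(v,w)\]
be the projective morphism from the smooth quiver variety to the affine one.
The core for the dilation action of $\bC^\times$ is $\fL(v,w)=\pi^{-1}(0)$.

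For the quiver with one vertex and one loop, $\fL(n,m)$ is a punctual Quot scheme of the plane.
It is irreducible of dimension $mn-1$, by Brian\c con \cite{Br} for $m=1$ and by Ellingsrud--Lehn \cite{EL} and Baranovsky \cite{Ba} in general.
Hausel and Rodriguez-Villegas proved a weak Hard Lefschetz theorem for semiprojective varieties with equidimensional cores.
In this connection they asked \cite[\S1.4]{HRV} whether equidimensionality, or even irreducibility, of the core holds for general quivers with loops.

The existing work on components for quivers with loops replaces the core by a larger Lagrangian subvariety, on which only half of the loops are required to be nilpotent; see Kang--Kashiwara--Schiffmann \cite{KKS}, Bozec \cite{Bo} and Bozec--Schiffmann--Vasserot \cite{BSV}.
For symplectic resolutions of a different kind, fibres of mixed dimension are known to occur among Spaltenstein varieties \cite{Sp} (see also \cite{Li}).

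Our first result answers the question of Hausel and Rodriguez-Villegas.

\begin{itheorem}\label{intro:answer}
Let $Q$ be a connected quiver with at least one loop.
\begin{enumerate}
\item
If $Q$ has one vertex and $g$ loops, then $\fL(n,m)$ is irreducible of dimension $(g-1)n(n-1)+mn-1$ for all $n,m\ge1$.
\item
If $Q$ has more than one vertex, choose a vertex $i$ with a loop and a neighbour $j\ne i$ of $i$.
Then $\fL(3\al_i+\al_j,\al_i)$ is not equidimensional.
\end{enumerate}
\end{itheorem}

The failure of equidimensionality is measured by a simple invariant.
A point of the core determines a nilpotent module $M$ over the preprojective algebra of $Q$.
Consider the filtrations of $M$ in which every successive quotient is supported at a single vertex.
Let $r(M)$ be the least possible number of nonzero quotients supported at vertices with loops.

\begin{itheorem}\label{intro:dim}
Let $Q$ be any quiver, let $Z$ be an irreducible component of $\fL(v,w)$, and let $M$ be the module at a general point of $Z$.
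Then
\[\dim Z=\frac12\dim\fM(v,w)-\sum_{i:\,g_i>0}(g_i-1)v_i-r(M).\]
\end{itheorem}

The invariant $r$ also gives a recursive description of the components for every quiver (Theorem~\ref{th:recursion}).
When all vertices carry loops, we solve this recursion.
Consider words in the alphabet $I$, up to commutation of letters that are not joined by an arrow.
In Definition~\ref{def:adm} we introduce the number of runs $r(\bi)$ of a word $\bi$ and single out the \emph{admissible} words.
Admissibility is a restriction only for pairs of distinct vertices joined by exactly one arrow.
For such a pair $i,j$, the words $iiji$ and $ijji$ are admissible, while $iji$ and $ijii$ are not.

\begin{itheorem}\label{intro:class}
Assume that every vertex of $Q$ carries a loop.
The irreducible components of $\fL(v,w)$ are in bijection with the commutation classes of admissible words of content $v$ all of whose possible first letters $i$ satisfy $w_i>0$.
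The component attached to $\bi$ has dimension
\[\frac12\dim\fM(v,w)-\sum_{i\in I}(g_i-1)v_i-r(\bi).\]
\end{itheorem}

For quivers that have vertices both with and without loops, we obtain the dimension formula and the recursion, but no closed combinatorial list of the components.

The one-vertex case is proved by an induction on pairs of nested modules, in the manner of Ellingsrud and Lehn \cite{EL}.
For general quivers we use the stratification by the largest quotient supported at a given vertex, which goes back to Lusztig \cite{Lu} and Kashiwara--Saito \cite{KS} and was adapted to loops in \cite{KKS,Bo}.
In the Lagrangian setting, the closure of every component of a stratum is a component of the whole variety, for dimension reasons.
This fails for the core, and the main issue is to decide which components of the strata survive.
They turn out to be those on which $r$ takes its largest possible value.
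To compute $r$, we construct general modules whose submodules are the upper sets of an explicit partial order.

Section~\ref{sec:qv} reduces the study of cores to varieties of nilpotent modules.
Section~\ref{sec:one} treats quivers with one vertex.
Section~\ref{sec:layers} contains the dimension formula and the recursion.
Section~\ref{sec:words} develops the combinatorics of admissible words, and Section~\ref{sec:tight} constructs the corresponding modules and proves Theorem~\ref{intro:class}.
In Section~\ref{sec:HRV} we prove Theorem~\ref{intro:answer}, count components in examples, and give the form of the weak Hard Lefschetz theorem that applies to these cores.

\subsection*{Conventions}
Varieties are reduced and defined over $\bC$, and may be reducible.
The set of irreducible components of $X$ is denoted by $\Irr X$.
Modules are finite-dimensional, and $0\in\bN$.

\section{Quiver varieties}\label{sec:qv}
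This section fixes the notation and removes the framing from the problem.
The components of all cores $\fL(v,w)$ with a given $v$ will be read off from a single affine variety $\La(v)$.

\subsection{Nilpotent modules}
Let $H$ be the set of arrows of the double of $Q$, with source and target maps $s,t:H\to I$.
Let $h\mapsto h^*$ be the reversal of arrows, and let $\eps(h)=1$ and $\eps(h^*)=-1$ for the arrows $h$ of $Q$.
Let $b_{ij}$ be the number of arrows $i\to j$ in $H$.
Thus $b_{ij}=b_{ji}$ and $b_{ii}=2g_i$.

For an $I$-graded vector space $V$ of dimension $v$, put
\[R(v)=\bigoplus_{h\in H}\Hom(V_{s(h)},V_{t(h)}),\qquad G_v=\prod_{i\in I}\GL(V_i).\]
A point $x=(x_h)\in R(v)$ defines a module over the preprojective algebra $\Pi$ if
\begin{equation}\label{eq:rel}
\sum_{t(h)=i}\eps(h)x_hx_{h^*}=0\qquad\text{for all }i\in I.
\end{equation}
The module is nilpotent if all sufficiently long paths act as zero.
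Nilpotent modules form a closed $G_v$-stable subvariety $\La(v)\subset R(v)$.
From now on all modules are nilpotent.
The simple ones are the one-dimensional modules $S_i$, on which all arrows vanish.
We have $\rad M=\sum_hx_h(M)$ and $\tp M=M/\rad M$.

For an irreducible subvariety $X\subset\La(v)$, define its defect
\[\delta(X)=\frac12\dim R(v)-\dim X.\]

\subsection{Cores}
Let $W$ be an $I$-graded vector space of dimension $w$.
Consider the triples $(x,\xi,\zeta)$, where $x\in R(v)$ and $\xi:W\to V$, $\zeta:V\to W$ are graded maps, such that
\[\sum_{t(h)=i}\eps(h)x_hx_{h^*}+\xi_i\zeta_i=0\qquad\text{for all }i\in I.\]
Their affine quotient by $G_v$ is $\fM_0(v,w)$.
A triple is stable if $\xi(W)$ generates $V$ under the maps $x_h$.
The stable triples form a principal $G_v$-bundle over a smooth variety $\fM(v,w)$, and
\[\frac12\dim\fM(v,w)=\frac12\dim R(v)+\sum_iv_iw_i-\dim G_v\]
whenever $\fM(v,w)$ is nonempty \cite{Na94,Na98}.

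The group $\bC^\times$ acts by dilating triples.
The morphism $\pi$ is projective and equivariant, and $\fM_0(v,w)$ is a cone.
Hence $\fL(v,w)=\pi^{-1}(0)$ is the set of points that have a limit as the dilation parameter tends to infinity.
This is the core in the sense of \cite{HRV}.

\begin{lemma}\label{lm:core}
The components $Z$ of $\fL(v,w)$ are in bijection with the components $X$ of $\La(v)$ that contain a module $M$ with $\dim(\tp M)_i\le w_i$ for all $i$.
The module at a general point of $Z$ is a general point of $X$, and
\[\dim Z=\frac12\dim\fM(v,w)-\delta(X).\]
\end{lemma}

\begin{proof}
A stable triple lies over $0$ if and only if $\zeta=0$ and $x\in\La(v)$.
Indeed, suppose that all invariants of positive degree vanish.
Then $\zeta x_{h_1}\cdots x_{h_k}\xi=0$ for all paths, so $\zeta=0$ by stability.
The traces of all cycles vanish, so $x$ is nilpotent.
Conversely, let $\zeta=0$ and $x\in\La(v)$.
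A one-parameter subgroup with weight $k+1$ on a complement of $\rad^{k+1}V$ in $\rad^kV$ contracts the triple to $0$.

Thus the principal bundle over $\fL(v,w)$ is the open subset of $\La(v)\times\bigoplus_i\Hom(W_i,V_i)$ on which $W\to\tp V$ is surjective.
The assertions follow, since $G_v$ is connected.
\end{proof}

\section{Quivers with one vertex}\label{sec:one}
In this section $Q$ has one vertex and $g\ge1$ loops.
Then $\La(n)$ consists of the simultaneously nilpotent solutions of $\sum_{k=1}^g[x_k,y_k]=0$ in $n\times n$ matrices.
These varieties are the building blocks for all other quivers.

\begin{theorem}\label{th:one}
For $n\ge1$, the variety $\La(n)$ is irreducible of dimension $d_n=(n-1)(gn+1)$.
Equivalently, its defect is $(g-1)n+1$.
\end{theorem}

\begin{proof}
For $g=1$, this is Baranovsky's theorem that pairs of commuting nilpotent matrices form an irreducible variety of dimension $n^2-1$ \cite{Ba}.
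Assume that $g\ge2$.

Let $\tau(M)=\dim\tp M$.
Let $U_n\subset\La(n)$ be the set of uniserial modules, that is, those with $\rad^{n-1}M\ne0$.
It is open.
It is nonempty, since we may take a Jordan block for one loop and zero for the others.
Together with the theorem, we prove by induction on $n$ that
\begin{equation}\label{eq:codim}
\dim\{M\in\La(n)\setminus U_n\mid\tau(M)=\tau\}\le d_n-\tau-1\qquad\text{for all }\tau\ge1.
\end{equation}
For $n=1$, the variety $\La(1)=U_1$ is a point.
Let $n\ge2$.

Let $E\subset\La(n)$ be the set of modules for which a fixed hyperplane is a submodule $K$.
Choose a vector $e$ outside this hyperplane and put $\phi_h=x_he\in K$.
Then
\[E=\{(K,\phi)\in\La(n-1)\times(\bC^{n-1})^{2g}\mid\partial_K\phi=0\},\qquad
\partial_K\phi=\sum_h\eps(h)x_h\phi_{h^*}.\]
The image of $\partial_K$ is $\rad K$.
Hence the fibre of $E$ over $K$ is a vector space of dimension $(2g-1)(n-1)+\tau(K)$.
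In particular, the part of $E$ over $U_{n-1}$ is a vector bundle.
It is irreducible of dimension
\[c=d_{n-1}+(2g-1)(n-1)+1=d_n-(n-1).\]

Let $E'\subset E$ be the set of modules that are not uniserial.
We claim that $\dim E'\le c-2$.
Over the complement of $U_{n-1}$, this follows from \eqref{eq:codim} for $n-1$ and the formula for the fibres.
If $K\in U_{n-1}$, then $(K,\phi)\in E'$ if and only if all $\phi_h$ lie in $\rad K$.
The map $\partial_K$ sends $(\rad K)^{2g}$ onto $\rad^2K$, which has dimension at least $n-3$.
So the fibre of $E'$ over $K$ has dimension at most
\[2g(n-2)-(n-3)=(2g-1)(n-1)+1-(2g-1).\]
Since $2g-1\ge3$, the claim follows.

On the other hand, $E$ is cut out by $n-1$ equations in an irreducible variety of dimension $d_{n-1}+2g(n-1)$.
Therefore all its components have dimension at least $c-1$, and none of them is contained in $E'$.
The set $E\setminus E'$ is a nonempty open subset of the above vector bundle.
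Hence $E$ is irreducible of dimension $c$.

Finally, let $\widetilde E$ be the variety of pairs consisting of $M\in\La(n)$ and a submodule of codimension one.
It is a bundle over $\mathbb P^{n-1}$ with fibre $E$.
So it is irreducible of dimension $d_n$, and the pairs with $M\notin U_n$ form a subset of dimension at most $d_n-2$.
The projection $\widetilde E\to\La(n)$ is surjective, with fibre $\mathbb P^{\tau(M)-1}$ over $M$.
This proves the theorem and \eqref{eq:codim}.
\end{proof}

\section{Components and layers}\label{sec:layers}
Let $Q$ now be an arbitrary quiver.
We first remove from a module its largest quotient supported at one vertex, and then compare the resulting recursion for the defect with a recursion for $r$.
Put $\chi_i=1$ if $g_i>0$ and $\chi_i=0$ otherwise, and let
\[c(v)=\sum_{i\in I}\chi_i(g_i-1)v_i.\]
If $g_i=0$, then $\La(l\al_i)=R(l\al_i)$ is a point.
Together with Theorem~\ref{th:one}, this shows that $\La(l\al_i)$ is always irreducible and that
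\begin{equation}\label{eq:onevertex}
\delta(\La(l\al_i))=c(l\al_i)+\chi_i,\qquad l\ge1.
\end{equation}

\subsection{Stratification}
For a module $M$ and $i\in I$, let $M^{(i)}$ be the submodule generated by $\bigoplus_{j\ne i}M_j$.
Then $M/M^{(i)}$ is the largest quotient supported at $i$, and we denote its dimension by $t_i(M)$.
We have $t_i(M^{(i)})=0$.
Moreover, $t_i(M)=0$ if and only if $S_i$ does not occur in $\tp M$.

The function $t_i$ is upper semicontinuous.
For irreducible $X\subset\La(v)$, let $t_i(X)$ be its general value on $X$.
The sets
\[\La(v)_{i,l}=\{M\in\La(v)\mid t_i(M)=l\}\]
are locally closed, and $\La(v)_{i,0}$ is open.
The next lemma is the version for $\La(v)$ of a standard construction (cf.\ \cite{Lu,KS,Bo}; for the trace computation, cf.\ \cite{CB}).

\begin{lemma}\label{lm:strata}
Let $l\ge1$ and $v=v'+l\al_i$.
For $X'\in\Irr\La(v')$ with $t_i(X')=0$, let $f_i^lX'$ be the closure of
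\[\{M\in\La(v)_{i,l}\mid M^{(i)}\text{ is isomorphic to a point of }X'\}.\]
\begin{enumerate}
\item
The variety $f_i^lX'$ is irreducible, and $\delta(f_i^lX')=\delta(X')+c(l\al_i)+\chi_i$.
If $M$ is general in $f_i^lX'$, then $M^{(i)}$ is general in $X'$.
\item
Every $X\in\Irr\La(v)$ with $t_i(X)=l$ equals $f_i^lX'$ for a unique such $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a graded decomposition $V=\bC^l\oplus V'$, with $\bC^l$ placed at $i$.
The map $M\mapsto M^{(i)}$ is a $G_v$-equivariant morphism from $\La(v)_{i,l}$ to a Grassmannian of dimension $lv'_i$.
Its fibre $E$ over $V'$ consists of the modules for which $V'$ is a submodule $K$ with $t_i(K)=0$.
Sending such a module to $T=M/K$ and $K$, we obtain a map
\begin{equation}\label{eq:bundle}
E\to\La(l\al_i)\times\La(v')_{i,0}.
\end{equation}
By \eqref{eq:rel}, its fibre over $(T,K)$ is the kernel of
\[\bigoplus_h\Hom(T_{s(h)},K_{t(h)})\to\bigoplus_j\Hom(T_j,K_j),\qquad
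\phi\mapsto\sum_h\eps(h)\bigl(x^K_h\phi_{h^*}+\phi_hx^T_{h^*}\bigr).\]
The trace pairing of the image of $\phi$ with a graded map $\psi:K\to T$ equals
\[\sum_h\eps(h)\operatorname{tr}\bigl((\psi x_h^K-x_h^T\psi)\phi_{h^*}\bigr).\]
So the cokernel is dual to $\Hom_\Pi(K,T)$, which vanishes because $t_i(K)=0$.
Thus \eqref{eq:bundle} is a vector bundle of rank $l\sum_jb_{ij}v'_j-lv'_i$.

It follows that the sets in the statement are exactly the irreducible components of $\La(v)_{i,l}$, and that
\[\dim f_i^lX'=\dim X'+\dim\La(l\al_i)+l\sum_jb_{ij}v'_j.\]
The last term equals $\frac12(\dim R(v)-\dim R(v')-\dim R(l\al_i))$, so (1) follows from \eqref{eq:onevertex}.
For (2), note that $X\cap\La(v)_{i,l}$ is dense in $X$ and is a component of $\La(v)_{i,l}$.
\end{proof}

\subsection{The dimension formula}
A \emph{layering} of a module $M$ is a chain of submodules $M=M^0\supsetneq\dots\supsetneq M^k=0$ such that every layer $M^{a-1}/M^a$ is supported at a single vertex.
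Its type is the sequence of dimension vectors of the layers.
Let $r(M)$ be the minimum, over all layerings, of the number of layers supported at vertices with loops.

A layering of $M$ induces one on every submodule $K$, after repetitions are removed.
Layerings of $K$ and $M/K$ can be concatenated.
Hence
\begin{equation}\label{eq:sub}
r(K)\le r(M)\le r(K)+r(M/K).
\end{equation}
Since flag varieties are projective, the modules admitting a layering of a given type form a closed subset of $\La(v)$.
There are finitely many types, so the sets $\{M\mid r(M)\le k\}$ are closed.
For irreducible $X\subset\La(v)$, let $r(X)$ be the general value of $r$ on $X$, which is also its maximum on $X$.

\begin{theorem}\label{th:dim}
Every $X\in\Irr\La(v)$ satisfies $\delta(X)=c(v)+r(X)$.
\end{theorem}

\begin{proof}
We use induction on $\sum_iv_i$, the case $v=0$ being clear.
Let $v\ne0$.
Since $X$ is irreducible, there is a single type, with $r(X)$ layers at vertices with loops, such that every $M\in X$ has a layering of this type.
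Let $i$ be the vertex of its first layer $M/M^1$.
Then $l=t_i(X)\ge1$, and $X=f_i^lX'$ by Lemma~\ref{lm:strata}.

Let $M\in X$ be general.
Since $M^{(i)}\subset M^1$, we have $r(M^{(i)})\le r(X)-\chi_i$.
The opposite inequality follows from \eqref{eq:sub}.
Thus $r(X)=r(X')+\chi_i$, and
\[\delta(X)=\delta(X')+c(l\al_i)+\chi_i=c(v)+r(X')+\chi_i=c(v)+r(X).\qedhere\]
\end{proof}

In view of Lemma~\ref{lm:core}, this proves Theorem~\ref{intro:dim}.
For $v\ne0$, every component of $\La(v)$ has the form $f_i^lX'$.
The next result says which of these varieties are components.

\begin{theorem}\label{th:recursion}
In the notation of Lemma~\ref{lm:strata}, the variety $Y=f_i^lX'$ is an irreducible component of $\La(v)$ if and only if $r(Y)=r(X')+\chi_i$.
This condition always holds if $g_i=0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:strata} and Theorem~\ref{th:dim}, we have $\delta(Y)=c(v)+r(X')+\chi_i$.
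So the condition is equivalent to $\delta(Y)=c(v)+r(Y)$, and it is necessary by Theorem~\ref{th:dim}.
Assume that it holds, and let $X$ be a component containing $Y$.
Then $r(X)\ge r(Y)$, hence $\delta(X)\ge\delta(Y)$ and $X=Y$.
The last assertion follows from \eqref{eq:sub} with $K=M^{(i)}$.
\end{proof}

\begin{remark}
Each vertex in the support of $v$ carries at least one layer.
Hence $\delta(X)$ is at least the sum of $(g_i-1)v_i+1$ over the vertices with $g_i,v_i>0$.
The same expression appears in Hennecart's conjecture on the valuation of Kac polynomials \cite{He}.
\end{remark}

\section{Admissible words}\label{sec:words}
In this section and the next one, every vertex of $Q$ carries a loop, so that $b_{ii}\ge2$.
We attach to a word a partial order, which will describe the submodules of a general module.
It is obtained from the heap of the word \cite{CF,Vi} by deleting certain relations.

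\subsection{Gaps and thin positions}
Let $\bi=i_1\dots i_n$ be a word in the alphabet $I$.
Its content is $\sum_k\al_{i_k}$, and its \emph{blocks} are its maximal factors consisting of a single repeated letter.
Two words are equivalent if they are related by interchanges of consecutive letters $i,j$ with $b_{ij}=0$.
A position $k$ is \emph{initial} if $b_{i_mi_k}=0$ for all $m<k$.
Let $\In(\bi)$ be the set of letters at initial positions.
These are the first letters of the words equivalent to $\bi$.

A \emph{gap} is a pair of positions $k<p$ such that $i_k=i_p$ and this letter does not occur between them.
We say that $k$ opens the gap and that $p$ closes it, and we put
\[N(k)=\{m\mid k<m<p,\ b_{i_ki_m}>0\}.\]

\begin{definition}\label{def:adm}
A position $p$ is a \emph{continuation} if it closes a gap $(k,p)$ with $N(k)=\varnothing$.
The number of runs $r(\bi)$ is the number of positions that are not continuations.

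\emph{Thin} positions are defined by descending induction.
A position $k$ is thin if it opens a gap and there is a position $q$ with $b_{i_ki_q}=1$ such that either
\begin{enumerate}
\item $N(k)=\{q\}$, or
\item $N(k)=\{q,q'\}$, where $q<q'$, $i_q=i_{q'}$, and $q'$ is thin.
\end{enumerate}
In both cases we write $q(k)=q$.
A word is \emph{admissible} if all its thin positions are continuations.
\end{definition}

These notions are preserved by the interchanges that define equivalence.
Call a word \emph{standard} if $i_{p-1}=i_p$ for every continuation $p$.
A standard word has exactly $r(\bi)$ blocks.
For each $i\in\In(\bi)$, there is a standard word equivalent to $\bi$ that begins with $i$: move as many copies of $i$ as possible to the front, and continue in the same way with the remaining letters.

Call a word \emph{good} if it is a suffix of a standard admissible word.
We will repeatedly use the following property of good words:
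\begin{equation}\label{eq:good}
\text{if $m>1$ is thin, then $i_{m-1}=i_m$ and $m-1$ is not thin.}
\end{equation}

\subsection{The partial order}
For positions $k<m$, write $k\to m$ if $b_{i_ki_m}>0$, except when $k$ is thin and $m=q(k)$.
Let $\prec$ be the transitive closure of $\to$, and let $k\lessdot m$ denote its covering relation.
The positions with a given letter form a chain.
Equivalent words give isomorphic labelled posets.

For a gap $(k,p)$, put $N^+(k)=\{m\in N(k)\mid m\prec p\}$.

\begin{lemma}\label{lm:order}
Let $(k,p)$ be a gap in a good word.
\begin{enumerate}
\item If $k$ is thin, then $k\not\prec q(k)$. In case (2) of Definition~\ref{def:adm}, we have $q'=q+1$ and $q(q')=p$.
\item If $N(k)\ne\varnothing$, then $N^+(k)\ne\varnothing$.
\item The position $k$ is thin if and only if $N^+(k)=\{q\}$ for some $q$ with $b_{i_ki_q}=1$. In this case $q=q(k)$.
\end{enumerate}
\end{lemma}

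\begin{proof}
(1) There is no position $m\le q(k)$ with $k\to m$, hence $k\not\prec q(k)$.
In case (2) of the definition, $q'=q+1$ by \eqref{eq:good}.
The gap opened by $q'$ is closed after $p$, so $p\in N(q')$.
All positions in $N(q')$ have the same letter, since $q'$ is thin.
This letter is $i_p$, and its first occurrence after $q'$ is at $p$.
Hence $q(q')=p$.

(2) Let $m\in N(k)\setminus N^+(k)$.
Then $m$ is thin, since otherwise $m\to p$.
By \eqref{eq:good}, the position $m-1$ has the same letter and is not thin.
Therefore $m-1\in N^+(k)$.

(3) Assume that $N^+(k)=\{q\}$ and $b_{i_ki_q}=1$.
By the proof of (2), the only other possible element of $N(k)$ is a thin position $q+1$ with the same letter as $q$.
So $k$ is thin and $q(k)=q$.
Conversely, let $k$ be thin.
By (1), the position $q'$, if present, does not belong to $N^+(k)$.
Hence $N^+(k)=\{q(k)\}$ by (2).
\end{proof}

\subsection{Linear extensions}
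A linear extension of $\prec$ is an ordering of the positions in which $k$ precedes $m$ whenever $k\to m$.
It spells a word, so we can count its blocks.

\begin{lemma}\label{lm:many}
Let $\bi$ be standard and admissible.
Then the minimal positions for $\prec$ are the initial ones, and every linear extension has at least $r(\bi)$ blocks.
\end{lemma}

\begin{proof}
The first position $k$ of a block of $\bi$ is not a continuation, hence is not thin.
So $k\to m$ for all $m>k$ with $b_{i_ki_m}>0$.
This shows that a position that is not initial is not minimal.
The converse is clear.

Consider two successive blocks of $\bi$ with the same letter $i$.
Let $k<p$ be their first positions, and let $k'$ be the last position of the first block.
Then $N(k')\ne\varnothing$.
By Lemma~\ref{lm:order}, there is $m\in N^+(k')$, and it satisfies $k\prec m\prec p$ and $i_m\ne i$.
Thus the first positions of distinct blocks of $\bi$ lie in distinct blocks of any linear extension.
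\end{proof}

\begin{lemma}\label{lm:few}
Let $\bi$ be a good word in which position $1$ is thin.
Then there is a linear extension that begins with $2,3,\dots,q(1)$ and has fewer blocks than $\bi$.
\end{lemma}

\begin{proof}
We use induction on the length $n$.
Let $(1,p)$ be the gap opened by $1$, and let $q=q(1)$.
We first define a linear extension $\sigma$ of the positions $2,\dots,n$.

If $N(1)=\{q\}$, let $\sigma$ be the natural order.
Suppose that $N(1)=\{q,q'\}$, so that $q'=q+1$ and $q(q')=p$.
By induction, the suffix $i_{q'}\dots i_n$ has a linear extension $\sigma'$ that begins with $q'+1,\dots,p$ and has fewer blocks than this suffix.
Let $\sigma$ be $2,\dots,q$ followed by $\sigma'$.
Since $i_q=i_{q'}$, it has at most as many blocks as $i_2\dots i_n$.

In both cases, $p$ comes first in $\sigma$ among the positions $m$ with $1\to m$.
Inserting $1$ immediately before $p$, we obtain a linear extension for $\bi$ without creating a block.
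It has fewer blocks than $\bi$, because $i_1\ne i_2$.
\end{proof}

\section{Tight modules}\label{sec:tight}
We now realize the partial orders of the previous section by modules.
The preprojective relation forces the matrix coefficient from a thin position $k$ to $q(k)$ to vanish, while the coefficients at all covering relations can be chosen nonzero.
This allows us to apply the criterion of Theorem~\ref{th:recursion}.

\subsection{Submodules}
Let $\bi$ be a word and let $M$ be a module with a basis $e_1,\dots,e_n$, where $e_k\in M_{i_k}$.
Write $x_he_k=\sum_mx_h^{mk}e_m$.
We call $M$ \emph{adapted} to $\bi$ if $x_h^{mk}=0$ unless $k\prec m$.
We call it \emph{tight} if, in addition, for every covering relation $k\lessdot m$ there is an arrow $h$ with $x_h^{mk}\ne0$.

If $M$ is adapted, then every upper set for $\prec$ spans a submodule.
Hence a linear extension with $s$ blocks gives a layering with $s$ layers.
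Suppose that we replace each $e_k$ by a nonzero multiple of itself plus a combination of later basis vectors with the same letter.
The module remains adapted, and the coefficients $x_h^{mk}$ with $k\lessdot m$ are multiplied by nonzero scalars.
So such triangular changes of basis preserve tightness.

\begin{lemma}\label{lm:submod}
The submodules of a tight module $M$ are exactly the spans of the upper sets.
If $\bi$ is standard and admissible, then
\[r(M)=r(\bi),\qquad \tp M\simeq\bigoplus_{i\in\In(\bi)}S_i.\]
\end{lemma}

\begin{proof}
Let $u$ be $e_k$ plus a combination of later basis vectors with the same letter.
We show, by descending induction on $k$, that the submodule generated by $u$ contains all $e_m$ with $m\succeq k$.

Let $k\lessdot m$ and choose $h$ with $x_h^{mk}\ne0$.
The vector $x_hu$ involves only positions $m'\succ k$ with the letter $i_m$.
All of them satisfy $m'\ge m$, since otherwise $k\prec m'\prec m$.
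Similarly, the later terms of $u$ do not contribute to the coefficient of $e_m$, which therefore equals $x_h^{mk}$.
By induction, the submodule contains all $e_{m'}$ with $m'\succeq m$.
Varying $m$, we obtain all basis vectors with positions $\succ k$, and then also $e_k$.

This proves the first assertion.
Consequently, composition series correspond to linear extensions, and $r(M)$ is the least number of blocks of a linear extension.
The top is spanned by the minimal positions.
The remaining assertions follow from Lemma~\ref{lm:many}.
\end{proof}

\subsection{Adding a letter}

\begin{lemma}\label{lm:letter}
Let $\bi=i\bj$ be a good word, and let $K$ be a tight module for $\bj$, with basis $e_2,\dots,e_n$.
Every module $M=\bC e_1\oplus K$ with submodule $K$ and quotient $S_i$ is adapted to $\bi$.
At least one such module is tight.
\end{lemma}

\begin{proof}
For a submodule $L\subset K$, put $A(L)=\bigoplus_{s(h)=i}L_{t(h)}$.
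The modules $M$ correspond, by $\phi_h=x_he_1$, to the elements of the kernel of
\[\partial:A(K)\to K_i,\qquad\partial\phi=\sum_{s(h)=i}\eps(h^*)x_{h^*}\phi_h.\]
Note that $\partial A(L)=(\rad L)_i$.
Let $\phi^m\in\bC^{b_{ii_m}}$ be the vector of coefficients of $e_m$ in the $\phi_h$.
We have to prove two statements.
\begin{enumerate}
\item[(a)] If $1$ is thin, then $\phi^{q(1)}=0$ for all $\phi\in\ker\partial$.
\item[(b)] If $1\lessdot m$, then $\phi^m\ne0$ for some $\phi\in\ker\partial$.
\end{enumerate}
Statement (a) says that $M$ is adapted.
By (b), a general element of $\ker\partial$ gives a tight module.

If $i$ does not occur in $\bj$, then $\partial=0$ and both statements are clear.
Otherwise, let $(1,p)$ be the gap opened by $1$, and let $L$ be the submodule generated by $e_p$.
By Lemma~\ref{lm:submod}, it is spanned by the positions $\succeq p$, and $\rad L$ is spanned by the positions $\succ p$.
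In particular, $K_i=\bC e_p\oplus\partial A(L)$.

Let $\lambda(\phi)$ be the coefficient of $e_p$ in $\partial\phi$.
Since $K$ is adapted, the linear form $\lambda$ involves only the vectors $\phi^k$ with $k\in N^+(1)$.
If $k\ge2$ and $k\lessdot p$, then $k\in N^+(1)$, and $\lambda$ does depend on $\phi^k$, since $K$ is tight.

\emph{Proof of} (a).
Let $q=q(1)$.
By Lemma~\ref{lm:order}, we have $N^+(1)=\{q\}$.
The last step of a saturated chain from $q$ to $p$ starts in $N^+(1)$, so $q\lessdot p$.
Thus $\lambda$ is a nonzero multiple of the single coordinate $\phi^q$.

\emph{Proof of} (b) \emph{for} $m=p$.
The subspace $\partial A(\rad L)=(\rad^2L)_i$ has codimension at most one in $(\rad L)_i$.
Indeed, by Lemma~\ref{lm:submod} it contains all basis vectors of $K_i$ after the first two.
Consider the elements $\phi$ with $\phi_h\in\bC e_p$ for the loops $h$ at $i$, and with $\phi_h=0$ otherwise.
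They form a space of dimension $2g_i\ge2$, which $\partial$ maps to $(\rad L)_i$.
So some nonzero element of this space has its image in $\partial A(\rad L)$.
Correcting it by an element of $A(\rad L)$, we obtain $\phi\in\ker\partial$ with $\phi^p\ne0$.

\emph{Proof of} (b) \emph{for} $m\ne p$.
Since $1\prec p$ and $1\lessdot m$, we have $m\not\succeq p$.
Any $\phi$ with $\lambda(\phi)=0$ can be corrected by an element of $A(L)$ to an element of $\ker\partial$, and this does not change $\phi^m$.
So it suffices to find $\phi\in A(K)$ with $\lambda(\phi)=0$ and $\phi^m\ne0$.

Suppose that there is none.
Then $b_{ii_m}=1$ and $\lambda$ is a nonzero multiple of $\phi^m$.
Hence $m\in N^+(1)$, and $m$ is the only position $k\ge2$ with $k\lessdot p$.
It follows that $k\preceq m$ for all $k\in N^+(1)$.
If $N^+(1)=\{m\}$, then Lemma~\ref{lm:order} shows that $1$ is thin, $m=q(1)$ and $1\not\prec m$.
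If $N^+(1)$ has another element $k$, then $1$ is not thin and $1\prec k\prec m$.
Both conclusions contradict $1\lessdot m$.
\end{proof}

\subsection{Classification of components}
For an admissible word $\bi$ of content $v$, let $X_\bi\subset\La(v)$ be the closure of the set of modules that are tight for $\bi$ in some basis.
It depends only on the labelled poset, hence only on the equivalence class of $\bi$.

\begin{theorem}\label{th:class}
The map $\bi\mapsto X_\bi$ is a bijection from the set of equivalence classes of admissible words of content $v$ to $\Irr\La(v)$.
We have $r(X_\bi)=r(\bi)$, and the general module in $X_\bi$ has top $\bigoplus_{i\in\In(\bi)}S_i$.
\end{theorem}

\begin{proof}
We use induction on $\sum_iv_i$, the case $v=0$ being clear.
Once $X_\bi$ is known to be irreducible, the last two assertions follow from Lemma~\ref{lm:submod}, since tight modules are dense in it.

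\textbf{Admissible words give components.}
Let $\bi=i^l\bj$ be standard and admissible, with first block $i^l$.
Then $\bj$ is standard and admissible, and $i\notin\In(\bj)$.
By induction, $X_\bj$ is a component.
By Lemma~\ref{lm:submod}, $t_i$ vanishes on all tight modules for $\bj$.
We claim that
\begin{equation}\label{eq:Xi}
X_\bi=f_i^lX_\bj.
\end{equation}
If $M$ is tight for $\bi$, then $M^{(i)}$ is the span of $e_{l+1},\dots,e_n$, which is tight for $\bj$.
Hence $X_\bi\subset f_i^lX_\bj$.

For the opposite inclusion, fix a tight module $K$ for $\bj$.
Let $E_K$ be the restriction of the vector bundle \eqref{eq:bundle} to $\La(l\al_i)\times\{K\}$.
It is irreducible.
Since such modules $K$ are dense in $X_\bj$, it suffices to show that the modules that are tight in some basis are dense in $E_K$.

Let $F\subset E_K$ be the closed subset on which the quotient $T$ is strictly triangular in the basis $e_1,\dots,e_l$, so that each $e_k$ is mapped to the span of the later vectors.
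Then $\GL_l\cdot F=E_K$.
Every point of $F$ is adapted to $\bi$.
For the vector $e_l$ this is Lemma~\ref{lm:letter}, and for $e_k$ with $k<l$ it holds because $k$ is not thin.
The points of $F$ that are not tight form a closed subset $F'$, stable under triangular changes of basis.
Hence $\GL_l\cdot F'$ is closed.
Applying Lemma~\ref{lm:letter} $l$ times, we find a tight point of $F$.
Its quotient $T$ has a unique composition series, so this point does not lie in $\GL_l\cdot F'$.
Thus the complement of $\GL_l\cdot F'$ is open and dense in $E_K$, and it is contained in $\GL_l\cdot(F\setminus F')$.
This proves \eqref{eq:Xi}.

We have $r(X_\bi)=r(\bi)=r(X_\bj)+1$.
By Theorem~\ref{th:recursion}, $X_\bi$ is a component.

\textbf{Surjectivity.}
Let $X\in\Irr\La(v)$.
By Lemma~\ref{lm:strata} and induction, $X=f_i^lX_\bj$, where $l\ge1$, the word $\bj$ is standard and admissible, and $i\notin\In(\bj)$.
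The word $\bi=i^l\bj$ is standard.
If it is admissible, then $X=X_\bi$ by \eqref{eq:Xi}.

Suppose that it is not admissible.
Then $l=1$ and position $1$ is thin.
The word $\bi$ is good, being a suffix of the admissible word $ii\bj$.
By Lemma~\ref{lm:letter}, the modules adapted to $\bi$ in some basis are dense in $X$.
By Lemma~\ref{lm:few}, each of them has a layering with at most $r(\bi)-1=r(\bj)$ layers.
Therefore $r(X)\le r(X_\bj)$, which contradicts Theorem~\ref{th:recursion}.

\textbf{Injectivity.}
Let $X_\bi=X_{\bi'}=X$.
Comparing the tops of general modules, we obtain $\In(\bi)=\In(\bi')$.
So we may assume that both words are standard and begin with the same letter $i$.
By \eqref{eq:Xi}, their first blocks have the same length $l=t_i(X)$.
Write $\bi=i^l\bj$ and $\bi'=i^l\bj'$.
Then $X_\bj=X_{\bj'}$ by Lemma~\ref{lm:strata}, and the words $\bj,\bj'$ are equivalent by induction.
\end{proof}

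Theorem~\ref{intro:class} follows from Theorem~\ref{th:class}, Theorem~\ref{th:dim} and Lemma~\ref{lm:core}.

\section{The question of Hausel and Rodriguez-Villegas}\label{sec:HRV}
We return to arbitrary quivers.
By the dimension formula, a single module with sufficiently many layers is enough to detect a component of small dimension.

\subsection{Equidimensionality}

\begin{proof}[Proof of Theorem~\ref{intro:answer}]
(1) By Theorem~\ref{th:one}, the variety $\La(n)$ is irreducible with defect $(g-1)n+1$.
It contains uniserial modules, whose top is one-dimensional.
Since $\frac12\dim\fM(n,m)=(g-1)n^2+mn$, the assertion follows from Lemma~\ref{lm:core}.

(2) Let $v=3\al_i+\al_j$.
Choose a loop $h\in H$ at $i$ and an arrow $a:i\to j$ in $H$.
Let $e_1,e_2,e_3$ be a basis of $V_i$ and let $f$ be a basis of $V_j$.

The variety $\La(\al_j)$ is a point with $r=\chi_j$.
The variety $X=f_i^3\La(\al_j)$ has $r(X)=1+\chi_j$, since each of the two vertices carries at least one layer.
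So $X$ is a component by Theorem~\ref{th:recursion}.
It contains the module with
\[x_he_1=e_2,\qquad x_he_2=e_3,\qquad x_ae_3=f,\]
all other matrix coefficients being zero.
The top of this module is $S_i$.

Define a second module $M$ by
\[x_he_1=e_2,\qquad x_{h^*}e_2=\eps(h)e_3,\qquad
x_ae_1=f,\qquad x_{a^*}f=-\eps(a)e_3,\]
all other matrix coefficients being zero.
It is nilpotent, satisfies \eqref{eq:rel}, and has top $S_i$.
Suppose that some layering of $M$ has only one layer $M'/M''$ at $i$.
Then $M'_i=M_i$, $M''_i=0$ and $M'_j=M''_j$.
This forces $x_{a^*}x_a=0$, which is false.
Hence $r(M)\ge2+\chi_j$.

Let $Y$ be a component of $\La(v)$ containing $M$.
Then $r(Y)>r(X)$.
By Lemma~\ref{lm:core}, both $X$ and $Y$ give components of $\fL(v,\al_i)$.
Their dimensions differ by Theorem~\ref{th:dim}.
\end{proof}

\begin{corollary}
For a connected quiver, all cores $\fL(v,w)$ are equidimensional if and only if the quiver has no loops or has only one vertex.
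\end{corollary}

\begin{proof}
If there are no loops, then every component has dimension $\frac12\dim\fM(v,w)$, by \cite{Na94} or by Theorem~\ref{intro:dim}.
The other cases are covered by Theorem~\ref{intro:answer}.
\end{proof}

\begin{example}
Let $Q$ consist of a loop at $i$ and an arrow $i\to j$.
Then $\fM(3\al_i+\al_j,\al_i)$ has dimension $10$.
All modules of this dimension vector have $r\le2$.
Hence the dimensions of the components of the core are $4$ and $3$.
\end{example}

\subsection{Counting components}
Assume in this subsection that every vertex carries a loop.
For $J\subset I$, let
\[D_J(u)=\sum_S(-1)^{|S|}\prod_{i\in S}u_i,\]
where $S$ runs over the subsets of $J$ in which no two distinct vertices are joined by an arrow.
For $Z\in\Irr\fL(v,w)$, let $r(Z)$ be the general value of $r$ on $Z$.
By Theorem~\ref{intro:dim}, it determines $\dim Z$.

\begin{corollary}
If $b_{ij}\ne1$ for all $i,j$, then
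\[\sum_{v\in\bN^I}\ \sum_{Z\in\Irr\fL(v,w)}y^{r(Z)}z^v
=\frac{D_{I\setminus\supp w}(u)}{D_I(u)},\qquad
u_i=\frac{yz_i}{1-z_i+yz_i}.\]
\end{corollary}

\begin{proof}
There are no thin positions, so all words are admissible.
By the inversion formula for heaps \cite{CF,Vi}, the classes of words with $\In(\bi)\subset\supp w$ have the generating series $C(z)=D_{I\setminus\supp w}(z)/D_I(z)$.
Let $C_0(z)$ be the series of those among them that have no continuations.
Every class is obtained from a unique such class by replacing each letter with a positive power of it.
Thus the required series is $C_0$ evaluated at $yz_i/(1-z_i)$.
For $y=1$ this gives $C(z)$, so $C_0(z)$ is $C$ evaluated at $z_i/(1+z_i)$.
Composing the two substitutions gives the formula.
\end{proof}

\begin{example}
Let $I=\{i,j\}$ and $w=\al_i$.
A nonempty word beginning with $i$ is determined by the lengths $(l_1,\dots,l_r)$ of its blocks.
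If $b_{ij}\ge2$, all such words give components.
In particular, $\fL(n\al_i+n\al_j,\al_i)$ has $\binom{2n-1}{n}$ components, of $2n-1$ different dimensions.
If $b_{ij}=1$, the word is admissible if and only if $(l_1,\dots,l_{r-1})$ has no factor of the form $(1,2,\dots,2,1)$, where the number of entries equal to $2$ may be zero.
\end{example}

\subsection{Weak Hard Lefschetz}
The weak Hard Lefschetz theorem of \cite[\S1.4]{HRV} assumes equidimensionality, so it does not apply to the above examples.
It is suggested there that the smallest dimension of a component might replace the dimension of the core.
We record that the argument of Bj\"orner and Ekedahl \cite{BE}, used in \cite{HRV}, does give this.

\begin{proposition}
Let $k$ be the smallest dimension of a component of $\fL(v,w)$, and let $\eta$ be an ample class on $\fM(v,w)$.
For $0\le m\le k$, the map
\[\eta^m:H^{k-m}(\fM(v,w),\bQ)\to H^{k+m}(\fM(v,w),\bQ)\]
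is injective.
\end{proposition}

\begin{proof}
Restriction to the core is an isomorphism in cohomology, and this cohomology is pure \cite[\S1.3]{HRV}.
Choose a resolution $\widetilde Z$ of each component $Z$.
The kernel of $H^p(\fL(v,w))\to\bigoplus_ZH^p(\widetilde Z)$ is the part of weight less than $p$ \cite[8.2.5]{De}, so it vanishes.
By the decomposition theorem \cite{BBD}, this map factors through $\bigoplus_ZI\!H^p(Z)$.
Hence the natural map $H^*(\fM(v,w))\to\bigoplus_ZI\!H^*(Z)$ is injective, and it commutes with $\eta$.
Since $\dim Z\ge k$, the Hard Lefschetz theorem for intersection cohomology \cite{BBD} shows that $\eta^m$ is injective on each $I\!H^{k-m}(Z)$.
\end{proof}

\end{document}
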